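\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Mo}{\mathfrak M}
\newcommand{\Ro}{\mathfrak R}
\DeclareMathOperator{\diag}{diag}

\title{\bfseries Temporal Dependence and the Cost of Latent Recovery\\ in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

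\begin{abstract}
When $s_{\max}$ emission centers of a Gaussian hidden Markov model approach one another at scale $\Delta$, Hellinger error can be amplified by $\Delta^{-(2s_{\max}-1)}$ in the latent probabilities. Pham, Le, Rinaldo and Ho proved this bound and showed that independent hidden states attain it. We replace it by an inverse inequality that depends on the true chain, through one condition number for the past and one for the future. Under the same assumptions, the new inequality implies the earlier one. For every positive chain and every shape of the colliding centers, we find the exact local separation exponent. It is also the global exponent for collinear clusters and for generic chains. For generic chains it equals $1$, $2$ or $3$, whatever the number of states, the cluster sizes and the dimension. We then characterize the Hellinger distance between two models with positive transitions by finitely many moments, uniformly in the trajectory length. This gives minimax rates for generic chains that are sharp jointly in the separation, the number of trajectories and their length. In dimension one it gives the optimal rate for each center of an arbitrary configuration. The maximum likelihood estimator attains these rates up to a logarithmic factor, even from a single trajectory.
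\end{abstract}

\section{Introduction}

A Gaussian hidden Markov model (HMM) explains a time series by a Markov chain on $K$ hidden states, each with its own emission center. If some centers almost coincide, a model can fit the observations well and still have the wrong states and transitions. \citet{pham} measure this effect by inverse inequalities. Let $\Delta$ be the minimum separation of the true centers, $s_{\max}$ the size of their largest cluster, and $h_T$ the Hellinger distance between the fitted and true laws of $T$ observations. For a fitted model with the correct number of states, their Theorem~3.1 and Corollary~3.3 give
\begin{equation}\label{eq:old}
D_I\le C\Delta^{-(2s_{\max}-1)}h_T,\qquad W_{1,I}\le C\Delta^{-(2s_{\max}-2)}h_T .
\end{equation}
Here $D_I$ is the error in the law of the states at the times in $I$, and $W_{1,I}$ is the Wasserstein error in the law of the corresponding centers.

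The exponents in \eqref{eq:old} are those of a finite mixture, and the examples attaining them have independent hidden states. The transition matrix plays no role in the bound, and longer trajectories do not improve the resulting rates. Yet dependence should help. A scalar mixture has only one moment of each order, so high orders are needed to determine its parameters. An HMM has many moments of each order, because their factors can be placed at different times. This paper determines how much is gained, chain by chain. Table~\ref{tab} shows the answer for almost every transition matrix.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
True model & $(\nu_-,\nu_+)$ & Location exponent & Transition exponent & $\mathcal I_T$\\
\midrule
(a) Several clusters & $(0,0)$ & $0$ & $1$ & $T\Delta^2$\\
(b) One cluster, generic start & $(0,1)$ & $1$ & $2$ & $\Delta^4+T\Delta^6$\\
(c) One cluster, stationary start & $(1,1)$ & $2$ & $3$ & $T\Delta^6$\\
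\midrule
Worst case \eqref{eq:old} & & $2s_{\max}-2$ & $2s_{\max}-1$ & \\
\bottomrule
\end{tabular}
\caption{\textbf{Sharp exponents and rates for generic chains, for $T\ge2K$.} The indices $\nu_\pm$ are defined in Section~\ref{sec:exponent}. From $n$ trajectories in a fixed dimension, the minimax error is $(n\mathcal I_T)^{-1/2}$ for the transition matrix and $\Delta(n\mathcal I_T)^{-1/2}$ for the centers.}
\label{tab}
\end{table}

\subsection{Latent Recovery under Small Separation}

\paragraph{Mixtures.} Optimal rates for mixtures with colliding components are due to \citet{hk} and \citet{wy}, and \citet{nguyen} make the dependence on separation explicit. \citet{doss} show that the Hellinger distance between finite Gaussian mixtures is equivalent to a distance between finitely many moments. Theorem~\ref{thm:two} is a counterpart for dependent data. That weak-signal sample complexity is set by the lowest identifying moment is a familiar principle for independent samples; see \citet{bbe}. In multireference alignment, \citet{abbe} found a drop from third to second moments that resembles the difference between rows (c) and (b).

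\paragraph{Hidden Markov models.} Apart from \citet{pham}, the closest work is \citet{agn}, on stationary two-state chains with multinomial emissions. Their minimax rates have the separation powers of row (c). For two states these coincide with the worst-case powers in \eqref{eq:old}. They also bound the divergence between long trajectories by a three-observation distance, provided that both chains are close to independent. Our comparison allows any number of states and does not need weak dependence. Unlike theirs, it does not track transition probabilities that tend to zero.

\subsection{Connections to Realization Theory}

Our upper bounds factor a matrix of moments through the hidden state. This idea comes from realization theory \citep{sch,cp} and underlies spectral learning. \citet{hkz} and \citet{hgkd} give upper bounds in terms of singular values of such matrices, and the latter prove that short windows suffice for generic discrete HMMs. We add entrywise control of the factorization, its exact order as centers collide, and lower bounds at individual true models.

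\subsection{Our Contributions}

\begin{enumerate}
\item \textbf{An inverse bound that uses the dynamics.} Theorem~\ref{thm:main} holds for all $T\ge2$ and all fitted $K$-state models, with no cluster, rank or mixing assumption. It implies \eqref{eq:old}, with explicit dependence on the smallest initial probability.
\item \textbf{The separation exponent of each chain.} Theorem~\ref{thm:exp} shows that the exponent is $\nu_-+\nu_+$ or $\nu_-+\nu_++1$ locally, and lies between these values globally. A system of linear equations decides which local value occurs. Proposition~\ref{prop:gen} gives the generic values.
\item \textbf{Optimal rates at every horizon.} Theorem~\ref{thm:two} determines $h_T$ up to constants that do not depend on $T$. Theorems~\ref{thm:upper} and~\ref{thm:lower} derive matching statistical upper and lower bounds.
\end{enumerate}

\paragraph{Paper Organization.} Section~\ref{sec:pre} sets up the model and the condition numbers. Section~\ref{sec:exact} treats a fixed horizon, Section~\ref{sec:long} treats long trajectories, and Section~\ref{sec:con} lists what remains open. The appendices contain the proofs.

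\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Model and Recovery Losses}

We use the setting of \citet{pham}. For $R\ge1$, a parameter $\theta=(\pi,A,\mu_1,\dots,\mu_k)\in\Theta_k(R)$ consists of a probability row vector, a stochastic matrix and $k$ centers in the ball of radius $R$ in $\R^d$. The hidden chain $(Z_t)$ has initial law $\pi$ and transition matrix $A$. Given the chain, the $X_t\sim N(\mu_{Z_t},\Id)$ are independent. Any known common covariance reduces to this case by whitening. The density of $X_{1:T}$ is $p_{\theta,T}$, where $T\ge2$.

The truth $\theta^\star=(\pi^\star,A^\star,a_1,\dots,a_K)\in\Theta_K(R)$ has $K\ge2$, distinct centers and $\pi^\star_{\min}=\min_j\pi_j^\star>0$. Put $\Delta=1\wedge\min_{i\ne j}\|a_i-a_j\|$ and
\[
h_T^2=1-\int\sqrt{p_{\theta,T}\,p_{\theta^\star,T}},\qquad H_T^2=-\log(1-h_T^2).
\]

Let $I\subseteq[T]$ have $r\ge1$ elements, and label each fitted state by its nearest true center. Then $D_I$ is the $\ell_1$ distance between the fitted and true laws of the labels at the times in $I$, and $D_A=\max_{t<T}D_{\{t,t+1\}}$. The loss $W_{1,I}$ is the Wasserstein distance between the two laws of $(\mu_{Z_t})_{t\in I}$ for the cost $r^{-1}\sum_t\|u_t-v_t\|$. Finally, $D_\mu=\max_{t\le T}\mathbb E_\theta\min_j\|\mu_{Z_t}-a_j\|$, so that $D_\mu\le\max_tW_{1,\{t\}}$.

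Norms are Euclidean or operator norms. Unless stated otherwise, $c,C$ and the constants in $\asymp$ and $O(\cdot)$ depend only on $K,k,R$, and on $q$ when a lower bound $q>0$ is assumed. A subscript indicates further dependence.

\subsection{Word Moments and Condition Numbers}

Let $M_\ell=\diag(\mu_{1\ell},\dots,\mu_{k\ell})$ for $\ell\in[d]$. A \emph{word} $w$ is a finite, possibly empty, string in the letters $A,M_1,\dots,M_d$. Its length is $|w|$, the corresponding matrix product is $w(\theta)$, and $w^\star=w(\theta^\star)$. The numbers $\pi w(\theta)\one$ are the mixed moments of the latent centers. For instance, $\pi M_1A^2M_1\one=\mathbb E_\theta[\mu_{Z_1}\mu_{Z_3}]$ when $d=1$. For row vectors $\lambda\in\R^k$ and $\lambda^\star\in\R^K$, define
\[
\Mo(\lambda,\lambda^\star)^2=\sum_{|w|<K+k}\bigl(\lambda w(\theta)\one-\lambda^\star w^\star\one\bigr)^2 .
\]

Let $\mathcal W$ be the set of words of length less than $K$ that contain at most $\lfloor T/2\rfloor-1$ letters $A$. The second restriction is void for $T\ge2K$. The future and past Gram matrices are
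\[
\Gamma^+=\sum_{w\in\mathcal W}(w^\star\one)(w^\star\one)^\top,\qquad
\Gamma^-(\lambda)=\sum_{w\in\mathcal W}(\lambda w^\star)^\top(\lambda w^\star),\qquad \Gamma^-=\Gamma^-(\pi^\star).
\]

\begin{definition}[Condition numbers]
Put $g_{ij}=\|a_i-a_j\|$ for $i\neq j$ and $g_{jj}=\min_{i\ne j}g_{ij}$. Define
\[
\kappa_j^\pm=\sqrt{\bigl((\Gamma^\pm)^{-1}\bigr)_{jj}},\qquad \kappa^\pm=\max_j\kappa_j^\pm,\qquad
\Lambda=\max_{i,j}\frac{\kappa_i^-\kappa_j^+}{g_{ij}}\le\frac{\kappa^-\kappa^+}{\Delta}.
\]
\end{definition}

By least squares,
\[
\kappa_j^+=\min\Bigl\{\|f\|:\sum_{w\in\mathcal W}f_ww^\star\one=e_j\Bigr\}=\max\{u_j:u^\top\Gamma^+u\le1\},
\]
and similarly for $\kappa_j^-$. Thus $\kappa_j^+$ is the size of the smallest polynomial in the present and future centers, formed from words in $\mathcal W$, whose conditional mean is the indicator of state $j$. The Gram matrices are bounded, so $\kappa_j^\pm\ge c$. The Lagrange polynomial $\prod_{i\ne j}\langle x-a_i,a_j-a_i\rangle/g_{ij}^2$ uses no letter $A$. It shows that $\Gamma^\pm$ are invertible and that
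\begin{equation}\label{eq:lagrange}
\kappa_j^+\le\frac{C}{\prod_{i\ne j}g_{ij}},\qquad \kappa_j^-\le\frac{C}{\pi_j^\star\prod_{i\ne j}g_{ij}}.
\end{equation}
Words containing $A$ can make $\kappa_j^\pm$ much smaller.

\section{Inverse Bounds under Exact Specification}\label{sec:exact}

\subsection{Chain-Dependent Bounds and Center Matching}

Our first theorem bounds every loss by a product of past and future condition numbers.

\begin{theorem}[Chain-dependent inverse bounds]\label{thm:main}
Let $T\ge2$ and $\theta\in\Theta_K(R)$.
\begin{enumerate}[label=(\roman*)]
\item For every $I\subseteq[T]$ with $|I|=r\ge1$,
\[
D_\mu\vee W_{1,I}\le C_r\,\kappa^-\kappa^+h_T,\qquad D_A\vee D_I\le C_r\,\Lambda h_T .
\]
\item If $\Lambda h_T\le c$, the fitted states can be relabeled so that
\[
\|\mu_j-a_j\|\le C\kappa_j^-\kappa_j^+h_T\quad(j\in[K]),\qquad \|\pi-\pi^\star\|+\|A-A^\star\|\le C\Lambda h_T .
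\]
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:main} for the proof. Inserting \eqref{eq:lagrange} recovers the worst-case bounds.

\begin{corollary}[Worst-case exponents]
Suppose that each true center is within distance less than $D_0$ of at most $s_{\max}-1$ others. This always holds with $s_{\max}=K$. Then
\[
D_\mu\vee W_{1,I}\le\frac{C_{r,D_0}}{\pi^\star_{\min}}\Delta^{-(2s_{\max}-2)}h_T,\qquad
D_A\vee D_I\le\frac{C_{r,D_0}}{\pi^\star_{\min}}\Delta^{-(2s_{\max}-1)}h_T .
\]
\end{corollary}

This contains Theorem~3.1 and Corollary~3.3 of \citet{pham}, and it needs no bound on cluster diameters. Their global location bounds with explicit dependence on $\pi^\star_{\min}$ lose at least one power of $\Delta$; here no power is lost.

\subsection{The Separation Exponent of a Given Chain}\label{sec:exponent}

To read off exponents, we let the centers collide while the chain stays fixed. A \emph{collision family} consists of fixed $\pi^\star$ and $A^\star$ with positive entries, and centers
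\[
a_j=\bar a_j+\delta y_j,\qquad \|\bar a_j\|<R,\qquad\delta\downarrow0 .
\]
States with the same $\bar a_j$ form a cluster. The $y_j$ are distinct within each cluster, and some cluster has at least two states, so $\Delta\asymp\delta$. Statements about a family hold for small $\delta$, and their constants may depend on the family. In this section they may also depend on the fixed horizon $T\ge2K$.

Let $\Pi_b$ be the diagonal indicator matrix of cluster $b$, and let $Y_\ell=\diag(y_{1\ell},\dots,y_{K\ell})$. A \emph{graded word} is a string in the letters $A,\Pi_b,Y_\ell$. Its \emph{degree} is the number of letters $Y_\ell$, so transitions are free. Define
\[
\mathcal U_m=\operatorname{span}\{\pi^\star w^\star:\deg w\le m\},\qquad
\mathcal V_m=\operatorname{span}\{w^\star\one:\deg w\le m\},
\]
with $\mathcal U_{-1}=\mathcal V_{-1}=\{0\}$. Let $\nu_-$ and $\nu_+$ be the first $m$ at which $\mathcal U_m$ and $\mathcal V_m$, respectively, have dimension $K$, and put $\nu=\nu_-+\nu_+$. Interpolation within clusters gives $\nu_\pm\le s_{\max}-1$. The directions detected last form the nonzero spaces
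\[
\mathcal N_-=\{v:\mathcal U_{\nu_--1}v=0\},\qquad \mathcal N_+=\{u:u^\top\mathcal V_{\nu_+-1}=0\}.
\]

\begin{definition}[Flex]\label{def:flex}
A \emph{flex} is a nonzero array of vectors $E_{ij}\in\R^d$, with coordinate matrices $E_\ell\in\R^{K\times K}$, such that
\begin{enumerate}[label=(\roman*)]
\item $E_{ij}=0$ if $i,j$ lie in different clusters, and $E_{ij}$ is a multiple of $y_j-y_i$ if $i\ne j$;
\item $\mathcal U_{\nu_--1}E_\ell=0$ and $E_\ell\mathcal V_{\nu_+-1}=0$ for every $\ell$.
\end{enumerate}
\end{definition}

We measure the error in the whole parameter by
\[
\mathcal L(\theta)=1\wedge\min_{\text{relabelings}}\Bigl\{\|\pi-\pi^\star\|+\|A-A^\star\|+\delta^{-1}\max_j\|\mu_j-a_j\|\Bigr\}.
\]
The best global and local constants in an inverse inequality over $\Theta_K(R)$ are
\[
\omega(\delta)=\sup_{\theta:\,h_T>0}\frac{\mathcal L(\theta)}{h_T},\qquad
\omega_{\rm loc}(\delta)=\limsup_{\theta\to\theta^\star}\frac{\mathcal L(\theta)}{h_T}.
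\]

\begin{theorem}[Exact separation exponent]\label{thm:exp}
Every collision family, in any dimension, has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\kappa^\pm\asymp\delta^{-\nu_\pm}$, and $c\delta^{-\nu}\le\omega_{\rm loc}\le\omega\le C\delta^{-(\nu+1)}$.
\item If a flex exists, then $\omega_{\rm loc}\asymp\omega\asymp\delta^{-(\nu+1)}$. Otherwise $\omega_{\rm loc}\asymp\delta^{-\nu}$.
\item If each cluster is collinear, then $\omega\asymp\omega_{\rm loc}$. In this case a flex exists exactly when some cluster supports both a nonzero vector of $\mathcal N_-$ and a nonzero vector of $\mathcal N_+$. In particular, a single collinear cluster has exponent $\nu_-+\nu_++1$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:exp} contains the proof. The next example shows that invertibility of $A^\star$ need not lower the exponent, and that both alternatives in (ii) occur.

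\begin{example}
Take one cluster and $A^\star=\rho\,\Id+(1-\rho)\one\pi^\star$ with $0\le\rho<1$. Then $\mathcal V_m$ consists of the values at $y_1,\dots,y_K$ of polynomials of degree at most $m$, and $\mathcal U_m$ of the same values weighted by $\pi^\star$. For collinear centers, $\nu_\pm=K-1$, and the exponent is $2K-1$ for every $\rho$.

For four planar centers with no three on a line, $\nu_\pm=2$. Each of $\mathcal N_\pm$ is spanned by a vector with no zero entry. A flex would require one direction parallel to all $y_j-y_i$, so there is none. The local exponent is $4$.
\end{example}

\subsection{Generic Chains}

For almost every chain, the degree-zero letters supply nearly all the missing dimensions.

\begin{proposition}[Generic exponents]\label{prop:gen}
Fix the vectors $\bar a_j$ and $y_j$. For Lebesgue-almost every $A^\star$, the indices $(\nu_-,\nu_+)$ equal
\begin{enumerate}[label=(\alph*)]
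\item $(0,0)$ for every positive $\pi^\star$, if there are several clusters;
\item $(0,1)$ for almost every $\pi^\star$, if there is one cluster;
\item $(1,1)$ for the stationary $\pi^\star$, if there is one cluster.
\end{enumerate}
In each case, the suprema over $\theta$ of $D_\mu/h_T$ and $W_{1,I}/h_T$ have order $\delta^{-\nu}$, and that of $D_A/h_T$ has order $\delta^{-(\nu+1)}$.
\end{proposition}

The proof in Appendix~\ref{app:gen} gives explicit open rank conditions. We call a family \emph{generic} if it satisfies them.

\section{Long Trajectories and Statistical Rates}\label{sec:long}

\subsection{Hellinger Distance at Every Horizon}

We now let $T$ vary, and no constant depends on it. Write $A\ge q$ if all entries of $A$ are at least $q$. Denote the stationary laws of $A$ and $A^\star$ by $\varpi$ and $\varpi^\star$. The next theorem separates the information in the initial transient from the information that accumulates over time. It also covers over-specified fits.

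\begin{theorem}[Two-sided moment comparison]\label{thm:two}
Let $k\ge K$, $\theta\in\Theta_k(R)$ and $A,A^\star\ge q$. For every $T\ge K+k$,
\[
h_T\asymp\min\bigl\{1,\ \Mo(\pi,\pi^\star)+\sqrt T\,\Mo(\varpi,\varpi^\star)\bigr\}.
\]
The constants depend only on $K,k,R,q$.
\end{theorem}

The proof is in Appendix~\ref{app:two}. The upper bound is the harder half. Models with very different parameters can have nearly equal moments, and this cancellation must be preserved through a product of $T$ matrices.

\subsection{Matching Upper and Lower Rates}

Theorem~\ref{thm:two} suggests the past Gram matrix
\[
\Gamma_T^-=\Gamma^-(\pi^\star)+T\,\Gamma^-(\varpi^\star).
\]
Define $\kappa_{j,T}^-$ and $\Lambda_T$ by using it in place of $\Gamma^-$. Call $\theta\in\Theta_K(R)$ \emph{$\varepsilon$-accurate} if, after relabeling,
\[
\|\mu_j-a_j\|\le\kappa_{j,T}^-\kappa_j^+\varepsilon\quad(j\in[K]),\qquad\|A-A^\star\|\le\Lambda_T\varepsilon .
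\]
The data are $n\ge1$ independent trajectories of length $T$.

\begin{theorem}[Recovery rates]\label{thm:upper}
Let $T\ge2K$, $A^\star\ge q$ and $0<\varepsilon\le c/\Lambda_T$.
\begin{enumerate}[label=(\roman*)]
\item Every $\theta\in\Theta_K(R)$ with $H_T\le\varepsilon$ is $C\varepsilon$-accurate.
\item If $\varepsilon^2\ge d\log(nTd)/n$, any measurable maximum likelihood estimator (MLE) over $\Theta_K(R)$ is $C\varepsilon$-accurate with probability at least $1-1/(nT)$.
\item There is a moment estimator, depending only on the data and $K,R$, that is $C\varepsilon$-accurate with probability at least $1-C_d/(n\varepsilon^2)$.
\end{enumerate}
\end{theorem}

The fitted chains are unrestricted. Since $\Lambda_T\to0$ as $T\to\infty$, the theorem applies to $n=1$. Its rates cannot be improved in the following cases.

\begin{theorem}[Optimality]\label{thm:lower}
Let $T\ge2K$.
\begin{enumerate}[label=(\roman*)]
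\item Let $d=1$, $\pi^\star_{\min}\ge q$, $A^\star\ge q$ and $\max_i|a_i|\le R-q$. Label all centers in increasing order. For every $j$ and $0<\varepsilon\le c/\Lambda_T$, some $\theta\in\Theta_K(R)$ satisfies
\[
h_T\le C\varepsilon,\qquad|\mu_j-a_j|\ge\tfrac12\kappa_{j,T}^-\kappa_j^+\varepsilon .
\]
Hence, if $n\ge\Lambda_T^2$, every estimator of the $j$th center errs by at least $c\,\kappa_{j,T}^-\kappa_j^+/\sqrt n$ with probability at least $1/4$, under $\theta^\star$ or under one such $\theta$.
\item Consider a generic family in any dimension, and take $\mathcal I_T$ from Table~\ref{tab}. Let $(\pi,A,y)$ range over a small fixed neighborhood of its true value, restricted to stationary chains in case (c). If $n\mathcal I_T\ge C$, the minimax error in probability, up to relabeling, has order $(n\mathcal I_T)^{-1/2}$ for $A$ and $\delta(n\mathcal I_T)^{-1/2}$ for the centers.
\end{enumerate}
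\end{theorem}

Both theorems are proved in Appendix~\ref{app:rates}. Part (i) of Theorem~\ref{thm:lower} assumes no cluster structure, so the gaps may lie on many different scales. It also shows that the center bound of Theorem~\ref{thm:main}(ii) is sharp at every such model when $T\ge2K$ is fixed.

For illustration, take a generic stationary chain with four colliding centers. The matching guarantee of \citet{pham} asks for $n\gtrsim\Delta^{-14}$. Consistent recovery of the transition matrix is in fact possible exactly when $nT\Delta^6\to\infty$.

\section{Conclusion}\label{sec:con}

The cost of latent recovery is set by how well the past and the future distinguish the hidden states. Cluster size bounds this cost, but for generic chains it does not affect the exponent.

Several questions remain. For noncollinear clusters without a flex, we determine the local exponent but only place the global one in $[\nu,\nu+1]$. Our lower bounds and long-horizon results assume positive transition probabilities, and the constants from Lemma~\ref{lem:short} are not explicit. The MLE rate carries a logarithm that the moment estimator avoids. Finally, we have not derived chain-dependent exponents under over-specification, although Theorem~\ref{thm:two} applies there.

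\appendix

\section{Word moments and matrix perturbation}

The quantities $h_T$, $\Mo$ and $\Gamma^\pm$ are invariant under rotations of $\R^d$. They are also unchanged by deleting coordinates in which all centers vanish. When comparing two parameters, we may therefore assume $d\le K+k$. A uniformly random direction and a union bound then give a unit vector $\xi$ with
\begin{equation}\label{eq:proj}
|\langle\xi,x-x'\rangle|\ge c\|x-x'\|\qquad\text{for all true or fitted centers }x,x'.
\end{equation}
This projection and the next lemma are standard; both are used by \citet{pham}.

\subsection{Moment extraction and short words}

\begin{lemma}[Moment extraction]\label{lem:mom}
If $w$ has at most $T-1$ letters $A$ and at most $m$ other letters, then $|\pi w(\theta)\one-\pi^\star w^\star\one|\le C_mh_T$.
\end{lemma}

\begin{proof}
The moment is the mean of a monomial of degree at most $m$ in the coordinates of $\mu_{Z_1},\dots,\mu_{Z_T}$. The corresponding product $g$ of Hermite polynomials in the observations is unbiased for it. Its second moment is at most $C_m$ under either model. Cauchy--Schwarz applied to $\int g(\sqrt p+\sqrt{p^\star})(\sqrt p-\sqrt{p^\star})$ gives the claim.
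\end{proof}

A linear system of dimension $N$ is determined by its words of length less than $N$. We need a version of this classical fact that stays uniform as the system degenerates.

\begin{lemma}[Short words]\label{lem:short}
Let $B_1,\dots,B_m$ be real $N\times N$ matrices of norm at most $\beta$. There is $C=C(N,m,\beta)$ such that, for all rows $x$, columns $y$ and words $w$ in these matrices,
\[
|xwy|\le C^{|w|}\max_{|w'|<N}|xw'y| .
\]
\end{lemma}

\begin{proof}
It suffices to treat $|w|=N$. Longer words follow by induction, absorbing all but the last $N$ letters into $x$. Suppose that no constant works. Consider the semialgebraic set of $(B,x,y,\tau)$ with $\|B_i\|\le\beta$, $\|x\|,\|y\|\le1$, $\tau>0$ and
\begin{equation}\label{eq:bad}
\sum_{|w|<N}(xwy)^2<\tau\sum_{|w|=N}(xwy)^2 .
\end{equation}
Its closure contains a point with $\tau=0$. The curve selection lemma \citep[Proposition~8.1.13]{bcr} states that any point in the closure of a semialgebraic set is the value at $s=0$ of a real-analytic curve that lies in the set for small $s>0$. Take such a curve.

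The ring $\mathcal O$ of real-analytic germs at $0$ is a local principal ideal domain, with maximal ideal $s\mathcal O$. The submodule $L\subseteq\mathcal O^N$ generated by all $wy$ is therefore free of rank at most $N$. The $B_i$ act on the real vector space $L/sL$, which has dimension at most $N$. In it, the spans of $\{wy:|w|\le j\}$ increase strictly until they fill the space. So words of length less than $N$ span $L/sL$, and by Nakayama's lemma they generate $L$. Each $xwy$ with $|w|=N$ is thus a combination of the $xw'y$, $|w'|<N$, with coefficients bounded near $s=0$. This contradicts \eqref{eq:bad}, since $\tau(s)\to0$.
\end{proof}

Applying the lemma to the direct sums $A\oplus A^\star$ and $M_\ell\oplus M_\ell^\star$ gives, for every word $w$,
\begin{equation}\label{eq:allwords}
|\lambda w(\theta)\one-\lambda^\star w^\star\one|\le C^{|w|}\,\Mo(\lambda,\lambda^\star).
\end{equation}

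\subsection{Entrywise perturbation bounds}

The following two lemmas retain a separate error scale for each state.

\begin{lemma}[Perturbed diagonal matrices]\label{lem:eig}
Let $z_1,\dots,z_K$ be distinct reals, with gaps $g_{ij}$ defined as for the centers. Let $E$ be real with $|E_{ij}|\le\alpha_i\beta_j\le g_{ij}/(8K)$ for all $i,j$, where $\alpha_i,\beta_j\ge0$. Then $\diag(z)+E=S\diag(z')S^{-1}$ for a real $S$ and distinct reals $z_j'$, where
\[
S_{jj}=1,\qquad|S_{ij}|\le\frac{4\alpha_i\beta_j}{g_{ij}}\quad(i\ne j),\qquad|z_j'-z_j-E_{jj}|\le\frac{\alpha_j\beta_j}{2}.
\]
\end{lemma}

\begin{proof}
Fix $j$. Consider the box of $x$ with $x_j=1$ and $|x_l|\le4\alpha_l\beta_j/g_{lj}$ for $l\ne j$. Since $g_{lj}\ge g_{ll}$, on this box
\begin{equation}\label{eq:box}
|(Ex)_i-E_{ij}|\le4\alpha_i\beta_j\sum_{l\ne j}\frac{\alpha_l\beta_l}{g_{ll}}\le\frac{\alpha_i\beta_j}2 .
\end{equation}
In particular $|(Ex)_j|\le g_{jj}/4$. The continuous map $x_i\mapsto(Ex)_i/\{z_j+(Ex)_j-z_i\}$, $i\ne j$, therefore sends the box into itself. A Brouwer fixed point is an eigenvector with eigenvalue $z_j'=z_j+(Ex)_j$. Take it as column $j$ of $S$. The eigenvalues are distinct because $|z_j'-z_j|\le g_{jj}/4$.
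\end{proof}

\begin{lemma}[Recovery from an approximate factorization]\label{lem:real}
Let $\theta\in\Theta_K(R)$. Suppose that $K\times K$ matrices $P,Q$ and numbers $\alpha_i\ge0$ satisfy
\begin{equation}\label{eq:fact}
|(PBQ-B^\star)_{ij}|\le\alpha_i\kappa_j^+\quad(B=\Id,A,M_1,\dots,M_d),\qquad|(P\one-\one)_i|\le\alpha_i .
\end{equation}
Put $\eta_0=\max_{i,j}\alpha_i\kappa_j^+$ and $\eta=\max_{i,j}\alpha_i\kappa_j^+/g_{ij}$, so that $\eta_0\le2R\eta$.
\begin{enumerate}[label=(\roman*)]
\item If $\eta_0\le c$, then $P$ is invertible and $\|PBP^{-1}-B^\star\|+\|P\one-\one\|\le C\eta_0$.
\item If $\eta\le c$, then after relabeling the fitted states, and the columns of $P$ with them,
\[
\|P-\Id\|+\|A-A^\star\|\le C\eta,\qquad\|\mu_j-a_j\|\le C\alpha_j\kappa_j^+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $(PQ-\Id)^m$ are at most $\alpha_i\kappa_j^+(K\eta_0)^{m-1}$ in absolute value. Hence $(PQ)^{-1}=\Id+F$ with $|F_{ij}|\le2\alpha_i\kappa_j^+$. Part (i) follows from $PBP^{-1}=(PBQ)(PQ)^{-1}$ and $\kappa_j^+\ge c$. Because $M_\ell^\star$ is diagonal, the same identity gives the entrywise bound
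\[
PM_\ell P^{-1}=M_\ell^\star+E_\ell,\qquad|(E_\ell)_{ij}|\le C\alpha_i\kappa_j^+ .
\]

For (ii), let $M=\sum_\ell\xi_\ell M_\ell$ with $\xi$ from \eqref{eq:proj}. Lemma~\ref{lem:eig} shows that $PMP^{-1}$ has simple spectrum and an eigenvector matrix $S=\Id+O(\eta)$. The columns of $P$ are also eigenvectors, since $M$ is diagonal. After relabeling, $P=S\diag(s)$, where $s=S^{-1}P\one=\one+O(\eta)$. Thus $P=\Id+O(\eta)$, and (i) gives $A=A^\star+O(\eta)$. Finally, $(M_\ell^\star+E_\ell)S=SM_\ell$ yields $\mu_{j\ell}-a_{j\ell}=(E_\ell S)_{jj}$. This is $O(\alpha_j\kappa_j^+)$ by the estimate in \eqref{eq:box}.
\end{proof}

\section{Hellinger distance at long horizons}\label{app:two}

Throughout this appendix, $N=K+k$. Define
\[
\Ro(\theta)=\Mo(\pi,\pi^\star)+\sqrt T\min_{\lambda,\lambda^\star}\Mo(\lambda,\lambda^\star),
\]
where the minimum is over probability vectors.

\subsection{Lower bound in Theorem~\ref{thm:two}}

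\begin{lemma}[Accumulation of information]\label{lem:acc}
Let $\theta\in\Theta_k(R)$ and $T\ge N$. Then $\Ro(\theta)\le CH_T$. If $A^\star\ge q$, then for any probability vectors $\lambda,\lambda^\star$ there is a row vector $\lambda'$ with $\Mo(\lambda',\varpi^\star)\le C\Mo(\lambda,\lambda^\star)$. If also $A\ge q$, one can take $\lambda'=\varpi$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mom} gives $\Mo(\pi,\pi^\star)\le Ch_T\le CH_T$. Keep $m=\lfloor T/N\rfloor$ consecutive blocks of $N$ observations; discarding the rest can only increase the affinity $\int\sqrt{pp^\star}$. Given the earlier blocks, a block follows the same HMM with some other initial law. Let $h_*$ be the infimum of $h_N$ over all pairs of initial laws. Integrating out the blocks from last to first gives $e^{-H_T^2}\le(1-h_*^2)^m$. So $h_*\le H_T/\sqrt m$. Lemma~\ref{lem:mom}, which holds for arbitrary initial laws, proves the first claim.

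If $A^\star\ge q$, its eigenvalue $1$ is simple and the others have modulus at most $1-q$. Let $\chi^\star(x)$ be $\det(x\Id-A^\star)/(x-1)$, normalized so that $\chi^\star(1)=1$. Its coefficients are bounded, and Cayley--Hamilton gives
\begin{equation}\label{eq:chi}
\chi^\star(A^\star)=\one\varpi^\star .
\end{equation}
By \eqref{eq:allwords}, $\lambda'=\lambda\chi^\star(A)$ has the required property, and $\lambda'\one=1$. If $A\ge q$, repeat this step with the polynomial $\chi$ of $A$. It sends $\lambda'$ to $\lambda'\chi(A)=\varpi$ and fixes $\varpi^\star$.
\end{proof}

The lower bound in Theorem~\ref{thm:two} follows, because $H_T^2\le2h_T^2$ when $h_T^2\le1/2$.

\subsection{Products of matrices in two norms}

Likelihood products are bounded in the ordinary norm, whereas cancellation of moments is recorded by a second norm. The ratio of these norms can be arbitrarily large. The next lemma transfers the bound at a polynomial cost that does not involve this ratio. For related norm-independent inequalities, see \citet{bochi}.

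\begin{lemma}[Polynomial growth]\label{lem:norms}
Let $\|\cdot\|$ and $\|\cdot\|'$ be the operator norms of two inner products on $\R^N$, and let $\beta\ge1$. Suppose that $\|B_s\cdots B_t\|\le\beta$ and $\|B_t\|'\le\beta$ for all $1\le s\le t\le L$. Then
\[
\|B_1\cdots B_L\|'\le(5NL\beta^2)^{2^{N-1}} .
\]
\end{lemma}

\begin{proof}
Choose a basis orthonormal for the first inner product in which $\|B\|'=\|\Sigma B\Sigma^{-1}\|$, where $\Sigma=\diag(\sigma_i)$ and $0<\sigma_1\le\dots\le\sigma_N$. Put $\Sigma_m=\diag(\sigma_i\wedge\sigma_m)$ and
\[
\beta_m=1\vee\max_{s\le t}\|\Sigma_mB_s\cdots B_t\Sigma_m^{-1}\| .
\]
Then $\beta_1\le\beta$ and $\Sigma_N=\Sigma$. It suffices to prove $\beta_{m+1}\le5NL\beta\beta_m^2$.

Let $\rho=\sigma_{m+1}/\sigma_m$ and $\hat B_t=\Sigma_mB_t\Sigma_m^{-1}$. Split the coordinates after the $m$th, and write the bottom block row of $\hat B_t$ as $(F_t\ \ G_t)$. Since $|(B_t)_{ij}|\le\beta\sigma_j/\sigma_i$, we have $\|F_t\|\le N\beta/\rho$. Passing from $\Sigma_m$ to $\Sigma_{m+1}$ multiplies the lower-left block of a product by $\rho$ and enlarges no other block. We show that this block has norm at most $2NL\beta\beta_m^2$ after the multiplication.

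This is clear if $\rho\le2NL\beta\beta_m$. Otherwise, use the identity
\[
(0\ \ \Id)\hat B_s\cdots\hat B_t=(0\ \ G_s\cdots G_t)+\sum_{u=s}^tG_s\cdots G_{u-1}(F_u\ \ 0)\hat B_{u+1}\cdots\hat B_t .
\]
With $\gamma=1\vee\max_{s\le t}\|G_s\cdots G_t\|$, the sum has norm at most $\gamma NL\beta\beta_m/\rho\le\gamma/2$. Hence $\gamma\le\beta_m+\gamma/2$, so $\gamma\le2\beta_m$. Only the sum contributes to the lower-left block, whose norm is thus at most $2NL\beta\beta_m^2/\rho$. Adding the other three blocks gives the recursion.
\end{proof}

\subsection{Upper bound in Theorem~\ref{thm:two}}

Write $\Mo_1=\Mo(\pi,\pi^\star)$ and $\Mo_\infty=\Mo(\varpi,\varpi^\star)$. We first prove that
\begin{equation}\label{eq:poly}
h_L\le CL^C(\Mo_1+\Mo_\infty)\qquad\text{for every }L\ge1,
\end{equation}
and then improve the dependence on the length by regeneration.

\paragraph{Step 1: A norm adapted to the moments.}
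Bold matrices denote direct sums of a fitted and a true matrix. For $\tau>0$, put
\[
G=\sum_{|w|<N}(\mathbf w\one)(\mathbf w\one)^\top+\tau\Id,\qquad\|y\|'=\|G^{-1/2}y\| .
\]
The dual norm of a row $x$ is $(xGx^\top)^{1/2}$. Lemma~\ref{lem:short} gives $x\mathbf BG\mathbf B^\top x^\top\le CxGx^\top$ for each letter $B$. So $\|\mathbf B\|'\le C$, uniformly in $\tau$. Moreover $\|\one\|'\le1$, and the dual norm of $(\lambda,-\lambda^\star)$ tends to $\Mo(\lambda,\lambda^\star)$ as $\tau\downarrow0$.

Let $\Phi(x)=\exp\{\sum_\ell(x_\ell M_\ell-M_\ell^2/2)\}$. Relative to the standard Gaussian law, the density of $x_{s:t}$ with initial law $\lambda$ is
\[
p_{s:t}(\lambda)=\lambda\Phi(x_s)A\cdots\Phi(x_t)A\one .
\]
Define $p^\star_{s:t}$ likewise. Fix $x_{1:L}$ and set $\beta_0=\exp\{C(1+\max_t\|x_t\|)\}$. The diagonal entries of $\boldsymbol\Phi(x_t)$ lie in $[1/\beta_0,\beta_0]$, and the power series gives $\|\boldsymbol\Phi(x_t)\|'\le\beta_0$.

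\paragraph{Step 2: A pointwise likelihood-ratio bound.}
For a probability vector $\lambda$, all entries of $\lambda\Phi(x_s)A$ lie in $[q/\beta_0,\beta_0]$. Changing the initial law thus changes $p_{s:t}$ or $p^\star_{s:t}$ by a factor of at most $\beta_0^2/q$. Let
\[
\gamma_t=\frac{p^\star_{1:t}(\varpi^\star)}{p^\star_{1:t-1}(\varpi^\star)}\in[1/\beta_0,\beta_0],\qquad B_t=\boldsymbol\Phi(x_t)\mathbf A/\gamma_t ,
\]
with $p^\star_{1:0}=1$. The product $\gamma_s\cdots\gamma_t$ equals $p^\star_{s:t}$ evaluated at the predictive law of $Z_s$. Therefore the true block of $B_s\cdots B_t$ has row sums at most $\beta_0^2/q$. The fitted block has row sums at most $(\beta_0^2/q)^2p_{s:t}(\varpi)/p^\star_{s:t}(\varpi^\star)$.

Suppose that $p_{s:t}(\varpi)\le2p^\star_{s:t}(\varpi^\star)$ on all intervals of length less than $m$. Allowing for one more factor, every product $B_s\cdots B_t$ of length at most $m$ has ordinary norm at most $C\beta_0^C$. Also $\|B_t\|'\le C\beta_0^2$. We have
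\[
p_{s:t}(\lambda)-p^\star_{s:t}(\lambda^\star)=\gamma_s\cdots\gamma_t\,(\lambda,-\lambda^\star)B_s\cdots B_t\one .
\]
Apply Lemma~\ref{lem:norms} and let $\tau\downarrow0$. For all probability vectors $\lambda,\lambda^\star$ and intervals of length at most $m$, this gives
\begin{equation}\label{eq:ratio}
\Bigl|\frac{p_{s:t}(\lambda)}{p^\star_{s:t}(\lambda^\star)}-1\Bigr|\le\Xi\,\Mo(\lambda,\lambda^\star),\qquad\Xi=(CL\beta_0)^C .
\end{equation}
If $\Xi\Mo_\infty\le1$, the supposition then holds for $m+1$. It is empty for $m=1$. By induction, \eqref{eq:ratio} holds on the whole interval $[1,L]$ whenever $\Xi\Mo_\infty\le1$.

Gaussian tails give $\mathbb E\,\Xi^2\le CL^C$ under either model. Using \eqref{eq:ratio} on this event and Markov's inequality on its complement,
\[
2h_L^2\le\Mo_1^2\,\mathbb E_{\theta^\star}\Xi^2+(\mathbb P_\theta+\mathbb P_{\theta^\star})(\Xi\Mo_\infty>1)\le CL^C(\Mo_1^2+\Mo_\infty^2).
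\]
This is \eqref{eq:poly}.

\paragraph{Step 3: Regeneration.}
We use Doeblin's splitting $A=\frac q2\one\varpi+(1-\frac q2)A^\circ$. The matrix $A^\circ$ is stochastic, satisfies $A^\circ\ge q/2$, and has stationary law $\varpi$. Split $A^\star$ in the same way. Expanding $A^\circ$ expresses each word moment of the new model as a combination of products of word moments of the old one. In each product, all factors but the first start from $\varpi$. Hence the discrepancies of the new pair satisfy
\[
\Mo_1^\circ\le C(\Mo_1+\Mo_\infty),\qquad\Mo_\infty^\circ\le C\Mo_\infty .
\]

At each transition, restart both chains from their stationary laws with probability $q/2$, using common coins. Given the coins, each trajectory consists of independent segments with transition matrix $A^\circ$ or $A^{\star\circ}$. All segments except the first are stationary. A segment of length $L$ starts at a given time with probability at most $(1-q/2)^{L-1}$. Squared Hellinger distance is jointly convex and subadditive over products, so \eqref{eq:poly} gives
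\[
h_T^2\le\sum_{L\ge1}(1-q/2)^{L-1}CL^C\bigl\{(\Mo_1+\Mo_\infty)^2+T\Mo_\infty^2\bigr\}\le C(\Mo_1^2+T\Mo_\infty^2).
\]
Together with $h_T\le1$, this completes the proof. \qed

\section{Proofs under exact specification}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Step 1: Factorization.}
Let $U$ have rows $\pi w(\theta)$ and let $V$ have columns $w(\theta)\one$, for $w\in\mathcal W$. Define $U_\star,V_\star$ from $\theta^\star$, and set
\begin{equation}\label{eq:PQ}
P=(\Gamma^-)^{-1}U_\star^\top U,\qquad Q=VV_\star^\top(\Gamma^+)^{-1}.
\end{equation}
Row $i$ of $(\Gamma^-)^{-1}U_\star^\top$ has norm $\kappa_i^-$, and column $j$ of $V_\star^\top(\Gamma^+)^{-1}$ has norm $\kappa_j^+$. Thus
\[
|(PBQ-B^\star)_{ij}|\le\kappa_i^-\kappa_j^+\|UBV-U_\star B^\star V_\star\| .
\]
Words in $\mathcal W$ have at most $\tau=\min\{K-1,\lfloor T/2\rfloor-1\}$ letters $A$. By Lemma~\ref{lem:mom}, the last norm is at most $Ch_T$ for $B=M_\ell$, and for $B=A^t$ with $0\le t\le T-1-2\tau$. This range includes $t=1$. Similarly, $|(P\one-\one)_i|\le C\kappa_i^-h_T$ and $\|\pi Q-\pi^\star\|\le C\kappa^+h_T$. So \eqref{eq:fact} holds with $\alpha_i=C\kappa_i^-h_T$, for which $\eta_0=C\kappa^-\kappa^+h_T$ and $\eta=C\Lambda h_T$.

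Suppose that $\eta_0\le c$. Write $\tilde B=PBP^{-1}$, $\tilde\pi=\pi P^{-1}=\pi Q(PQ)^{-1}$ and $\tilde\one=P\one$. Lemma~\ref{lem:real}(i) and its proof give
\begin{equation}\label{eq:tilde}
\|\tilde\pi-\pi^\star\|+\|\tilde\one-\one\|+\|\tilde M_\ell-M_\ell^\star\|+\|\tilde A^t-(A^\star)^t\|\le C\eta_0
\end{equation}
for $t\le T-1-2\tau$. Every $t\le T-1$ is a sum of at most $2\tau+1<2K$ such exponents. Powers of $A^\star$ are bounded, so \eqref{eq:tilde} holds for all $t\le T-1$, with $C$ independent of $T$.

\paragraph{Step 2: Matching and probabilities.}
If $\Lambda h_T\le c$, Lemma~\ref{lem:real}(ii) gives the center bound and $P=\Id+O(\eta)$. By \eqref{eq:tilde}, $\pi=\pi^\star+O(\eta)$ and $A^t=(A^\star)^t+O(\eta)$ for $t<T$. This proves (ii). For small $c$ we also have $\|\mu_j-a_j\|\le g_{jj}/4$, so the matching agrees with the nearest-center labels. The probability of a label sequence is a product of $r$ entries of $\pi A^t$ and of powers of $A$. Hence $D_I\le C_r\Lambda h_T$. If $\Lambda h_T>c$, the same bound follows from $D_I\le2$.

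\paragraph{Step 3: Transport.}
Since $W_{1,I}\le2R$, we may assume $\eta_0\le c$. The case $h_T=0$ follows from (ii). By \eqref{eq:proj}, it suffices to bound the transport cost after projecting the centers on $\xi$. Put $M=\sum_\ell\xi_\ell M_\ell$ and choose $\eta'=C\eta_0\ge\|\tilde M-M^\star\|$. As $M^\star$ is diagonal, each eigenvalue of $\tilde M$, that is, each projected fitted center, is within $\eta'$ of a projected true center.

Cut the line at the midpoint of each gap of length at least $4\eta'$ between consecutive true centers. Let $z_b$ be a true center in the $b$th resulting interval, and let $\gamma_b$ be the length of the gap containing its right endpoint. Then $z_{b+1}-z_b\le C\gamma_b$. Moving every true and fitted center in interval $b$ to $z_b$ costs at most $C\eta'$.

Let $\tilde S_b$ and $S_b^\star$ be the spectral projections of $\tilde M$ and $M^\star$ for interval $b$. On the vertical line through the $b$th cut, at height $u$, both resolvents have norm at most $2(\gamma_b^2/4+u^2)^{-1/2}$. Integrating the resolvent identity along this line gives
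\begin{equation}\label{eq:res}
\Bigl\|\sum_{b'>b}(\tilde S_{b'}-S_{b'}^\star)\Bigr\|\le C\eta'\int_{\R}\frac{du}{\gamma_b^2/4+u^2}\le\frac{C\eta'}{\gamma_b}.
\end{equation}
In particular, $\|\tilde S_b\|\le C$. Both families of projections sum to $\Id$. Summation by parts and \eqref{eq:res} therefore show that
\begin{equation}\label{eq:lip}
\Bigl\|\sum_b\phi(z_b)(\tilde S_b-S_b^\star)\Bigr\|\le C\eta'\qquad\text{for every $1$-Lipschitz }\phi .
\end{equation}

Let $I=\{t_1<\dots<t_r\}$. Let $\psi$ be $1$-Lipschitz for the transport cost on $\R^r$, with $\psi(0)=0$. Its fitted mean after the move is
\[
\sum_{b_1,\dots,b_r}\psi(z_{b_1},\dots,z_{b_r})\;\tilde\pi\tilde A^{t_1-1}\tilde S_{b_1}\tilde A^{t_2-t_1}\cdots\tilde S_{b_r}\tilde\one .
\]
Replace the factors by their true counterparts one at a time. For a projection, first sum over its index and use \eqref{eq:lip}. For the other factors, use \eqref{eq:tilde}. The total change is at most $C_r\eta_0$. Kantorovich duality bounds $W_{1,I}$, and the bound for $D_\mu$ follows. \qed

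\subsection{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

\paragraph{Step 1: Passing to graded words.}
Consider fitted centers $\bar a_j+\delta y_j'$ with $y'$ bounded, and define their graded letters using $y'$. Let $\mathcal S$ be the set of all true and fitted centers, and $\mathcal S_b$ the subset belonging to cluster $b$. The polynomial
\[
1-\prod_{a\in\mathcal S_b}\Bigl\{1-\prod_{a'\in\mathcal S\setminus\mathcal S_b}\frac{\langle x-a',a-a'\rangle}{\|a-a'\|^2}\Bigr\}
\]
has bounded degree and coefficients, and equals the indicator of $\mathcal S_b$ on $\mathcal S$. Also $M_\ell-\delta Y_\ell$ is a fixed combination of the $\Pi_b$. So the alphabets $\{A,M_\ell\}$ and $\{A,\Pi_b,\delta Y_\ell\}$ are expressible in each other by bounded polynomials, the same for both models. Lemma~\ref{lem:short}, applied to each alphabet, gives
\begin{gather}
u^\top\Gamma^+u\asymp\sum_{|w|<K}\delta^{2\deg w}(u^\top w^\star\one)^2,\qquad
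v^\top\Gamma^-(\lambda)v\asymp\sum_{|w|<K}\delta^{2\deg w}(\lambda w^\star v)^2,\label{eq:gram}\\
\Mo(\lambda,\lambda^\star)\asymp\max_{|w|<2K}\delta^{\deg w}\,|\lambda w(\theta)\one-\lambda^\star w^\star\one|,\label{eq:graded}
\end{gather}
where $w$ now runs over graded words.

Words of length less than $K$ suffice to span $\mathcal V_m$. Indeed, if $|w|\ge K$, the vectors obtained by applying the suffixes of $w$ to $\one$ are dependent. One of them is then a combination of those from shorter suffixes. This expresses $w^\star\one$ through shorter words of no larger degree. The same holds for $\mathcal U_m$.

By \eqref{eq:gram}, the least eigenvalue of $\Gamma^\pm$ has order $\delta^{2\nu_\pm}$, so $\kappa^\pm\asymp\delta^{-\nu_\pm}$. Likewise, $e_j\in\mathcal V_m$ implies $\kappa_j^+\le C\delta^{-m}$, and $e_i^\top\in\mathcal U_m$ implies $\kappa_i^-\le C\delta^{-m}$. Theorem~\ref{thm:main}(ii) and $\mathcal L\le1$ now give $\omega\le C\delta^{-(\nu+1)}$.

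\paragraph{Step 2: Reduction to tangent vectors.}
For fixed $T$ and $\theta$ near $\theta^\star$, Theorem~\ref{thm:two} and Lemma~\ref{lem:acc} give $h_T\asymp\Mo(\pi,\pi^\star)$. The graded moments $f_w=\pi w(\theta)\one$ are polynomials in $(\pi,A,y')$ that do not involve $\delta$. Let $\dot f_w$ be the derivative along a tangent vector $\dot\theta=(\dot\pi,\dot A,\dot y)$. The truth is an interior point, so \eqref{eq:graded} yields
\[
\omega_{\rm loc}\asymp\sup_{\dot\theta\ne0}\frac{\|\dot\theta\|}{\max_{|w|<2K}\delta^{\deg w}|\dot f_w|}\asymp\delta^{-m_0}.
\]
Here $m_0$ is the least $m$ for which the equations $\dot f_w=0$, with $|w|<2K$ and $\deg w\le m$, force $\dot\theta=0$. Step~1 shows that $m_0\le\nu+1$.

Choose nonzero $v\in\mathcal N_-$ and $u\in\mathcal N_+$ with $u^\top\one=0$. The last condition is automatic if $\nu_+\ge1$, and can be arranged if $\nu_+=0$. Perturb only $A$, in the direction $vu^\top$. Then
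\[
\dot f_w=\sum_{w=w_1Aw_2}(\pi^\star w_1^\star v)(u^\top w_2^\star\one).
\]
A nonzero term needs $\deg w_1\ge\nu_-$ and $\deg w_2\ge\nu_+$. Thus $m_0\ge\nu$, which completes (i).

\paragraph{Step 3: A flex gives $m_0=\nu+1$.}
Given a flex, define a matrix $J$ that vanishes between clusters by $E_{ij}=J_{ij}(y_j-y_i)$ for $i\ne j$ in a common cluster, and by $J\one=0$. Set
\begin{equation}\label{eq:tangent}
\dot\pi=\pi^\star J,\qquad\dot A=A^\star J-JA^\star,\qquad\dot y_j=E_{jj}.
\end{equation}
Conjugating the perturbed model by $\Id+\varepsilon J$ does not change its moments. To first order, this conjugation restores $\pi^\star,A^\star,\Pi_b,\one$, and replaces $\dot Y_\ell$ by $\dot Y_\ell+JY_\ell-Y_\ell J=E_\ell$. Hence
\[
\dot f_w=\sum_{w=w_1Y_\ell w_2}\pi^\star w_1^\star E_\ell w_2^\star\one .
\]
Again a nonzero term needs $\deg w_1\ge\nu_-$ and $\deg w_2\ge\nu_+$. So $\dot f_w=0$ whenever $\deg w\le\nu$.

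It remains to see that $\dot\theta\ne0$. Since $E\ne0$, there are $\ell$ and words $w_1,w_2$ of degrees $\nu_-,\nu_+$ with $\pi^\star w_1^\star E_\ell w_2^\star\one\ne0$. For $w=w_1Y_\ell w_2$, every other term of the sum has too small a degree on one side. Thus $\dot f_w\neq0$.

\paragraph{Step 4: Without a flex, $m_0=\nu$.}
Suppose that $\dot f_w=0$ whenever $|w|<2K$ and $\deg w\le\nu$. Choose linear combinations $F_i$ and $G_j$ of graded words of length less than $K$, of degrees at most $\nu_-$ and $\nu_+$, with $\pi^\star F_i^\star=e_i^\top$ and $G_j^\star\one=e_j$. Let $P$ have rows $\pi F_i(\theta)$, and let $Q$ have columns $G_j(\theta)\one$. Both equal $\Id$ at the truth.

The derivatives of $PQ$, $PAQ$, $P\Pi_bQ$, $P\one$ and $\pi Q$ vanish. With $J=\dot P$, this says that $\dot Q=-J$, that $J$ commutes with every $\Pi_b$, that $J\one=0$, and that $\dot\pi,\dot A$ are given by \eqref{eq:tangent}. The derivative of $PY_\ell Q$ is $E_\ell=\dot Y_\ell+JY_\ell-Y_\ell J$, which satisfies Definition~\ref{def:flex}(i).

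If $|w|<K$ and $\deg w<\nu_-$, then $\pi wQ$ and $\pi wY_\ell Q$ have zero derivative. Differentiating
\[
\pi wY_\ell Q=(\pi wQ)(PQ)^{-1}(PY_\ell Q)
\]
gives $\pi^\star w^\star E_\ell=0$. Symmetrically, $E_\ell\mathcal V_{\nu_+-1}=0$. As there is no flex, $E=0$. Then $\dot y=0$ and $J$ is diagonal. Now $J\one=0$ forces $J=0$, so $\dot\theta=0$. This proves (ii).

\paragraph{Step 5: Collinear clusters.}
Suppose that a cluster supports nonzero $v\in\mathcal N_-$ and $u\in\mathcal N_+$. If $\zeta\ne0$ is the direction of a line containing it, then $E_{ij}=v_iu_j\zeta$ is a flex.

Suppose that no cluster does. The spaces $\mathcal N_\pm$ are invariant under the $\Pi_b$, so on each cluster one of them vanishes identically. That is, $e_i^\top\in\mathcal U_{\nu_--1}$ for all states $i$ of the cluster, or $e_j\in\mathcal V_{\nu_+-1}$ for all its states $j$. By Step~1, $\kappa_i^-\kappa_j^+\le C\delta^{-(\nu-1)}$ for $i,j$ in a common cluster. Across clusters, $g_{ij}\ge c$. Hence $\Lambda\le C\delta^{-\nu}$, and Theorem~\ref{thm:main}(ii) gives $\omega\le C\delta^{-\nu}$. By (ii) there is then no flex, and (iii) follows. \qed

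\subsection{Proof of Proposition~\ref{prop:gen}}\label{app:gen}

\paragraph{The rank conditions.}
Let $f\in\R^K$ be a cluster indicator in case (a), and a nonconstant coordinate vector $(y_{j\ell})_j$ otherwise. Let $\hat A_{ij}=\varpi_j^\star A_{ji}^\star/\varpi_i^\star$ be the time reversal of $A^\star$. We require
\begin{equation}\label{eq:rank}
\operatorname{span}\{\one,f,Bf,\dots,B^{K-2}f\}=\R^K\qquad\text{for }B=A^\star\text{ and }B=\hat A .
\end{equation}
In case (b), we also require the vectors $\pi^\star(A^\star)^t$, $0\le t<K$, to be independent.

For a single $B$, \eqref{eq:rank} is the nonvanishing of a polynomial on the affine space $\{B:B\one=\one\}$. This polynomial is not zero: extend $\one,f$ to a basis, and let $B$ fix $\one$ and shift the other basis vectors. Time reversal is a smooth involution of the positive stochastic matrices, so it preserves null sets. The extra condition in (b) is polynomial in $(\pi^\star,A^\star)$, and holds for a point mass and a cyclic shift. By Fubini's theorem, the conditions hold almost everywhere in the stated sense.

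The $j$th entry of $\varpi^\star\diag(f)(A^\star)^t$ is $\varpi_j^\star(\hat A^tf)_j$, and $\varpi^\star\in\mathcal U_0$ by \eqref{eq:chi}. The letter $\diag(f)$ has degree $0$ in case (a) and degree $1$ otherwise. So \eqref{eq:rank} gives $\nu_\pm=0$ in case (a), and $\nu_\pm\le1$ otherwise. For one cluster, $\mathcal V_0$ is spanned by $\one$ and $\mathcal U_0$ by the vectors $\pi^\star(A^\star)^t$. This gives the remaining indices. The upper bounds on the losses follow from Theorems~\ref{thm:main} and~\ref{thm:exp}.

\paragraph{Alternatives that preserve low moments.}
The following construction has constants independent of $T$.

\begin{lemma}\label{lem:alt}
For a generic family and $0<\varepsilon\le c$, there is a parameter $\theta$ whose $(\pi,A,y')$ is within $C\varepsilon$ of the truth and which is stationary in case (c), such that for all $T\ge2K$,
\[
h_T\le C\varepsilon\sqrt{\mathcal I_T},\qquad\|A-A^\star\|\ge c\varepsilon,\qquad\max_j\|\mu_j-a_j\|\ge c\varepsilon\delta .
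\]
The last two bounds hold under every relabeling.
\end{lemma}

\begin{proof}
Let states $1,2$ share a cluster. Write $p=\varpi^\star$ and $p'=p+\varepsilon(e_1-e_2)^\top$. For $x\in\R^K$, put
\[
\bar x=\frac{p_1x_1+p_2x_2}{p_1+p_2},\qquad\sigma_x=\frac{\sqrt{p_1p_2}\,(x_1-x_2)}{p_1+p_2}.
\]
Let $S$ replace $(x_1,x_2)$ by $\bigl(\bar x+\sigma_x\sqrt{p_2'/p_1'},\ \bar x-\sigma_x\sqrt{p_1'/p_2'}\bigr)$ and fix the other coordinates. Then $S=\Id+O(\varepsilon)$ commutes with the $\Pi_b$, and
\[
S\one=\one,\qquad p'S=p,\qquad S^\top\diag(p')S=\diag(p).
\]
Take $\pi=\pi^\star S^{-1}$ and $A=SA^\star S^{-1}$, and apply $S$ to each coordinate vector $y^{(\ell)}=Y_\ell\one$ to obtain $y'$. For small $\varepsilon$ this is an HMM with positive entries and stationary law $p'$.

All graded moments of degree $0$ are preserved, from both the initial and the stationary laws. For one cluster, so are those of degree $1$, which have the form $\lambda A^ty^{(\ell)}$. The stationary moments of degree $2$ have the form $y^{(\ell)\top}\diag(\varpi)A^ty^{(\ell')}$, and are preserved as well. All other graded moments in \eqref{eq:graded} change by $O(\varepsilon)$. Thus $(\Mo_1,\Mo_\infty)$ is bounded by $C\varepsilon$ times $(\delta,\delta)$, $(\delta^2,\delta^3)$ or $(\delta^3,\delta^3)$ in cases (a), (b) and (c). Theorem~\ref{thm:two} bounds $h_T$.

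The stationary law is locally Lipschitz in the transition matrix, so $\|A-A^\star\|\ge c\varepsilon$. The formula for $S$ and $y_1\ne y_2$ give $\|y_1'-y_1\|\ge c\varepsilon$. A nontrivial relabeling moves some center by at least $c\delta$, and either fixes $A^\star$ or moves it by at least $c$. So both bounds survive relabeling.
\end{proof}

All states have probability at least $c$ at every time. Hence these alternatives have $D_A\ge c\varepsilon$ and $D_\mu\wedge W_{1,I}\ge c\varepsilon\delta$. For fixed $T$, $\sqrt{\mathcal I_T}\asymp\delta^{\nu+1}$. This proves the lower bounds in Proposition~\ref{prop:gen}. \qed

\section{Proofs of the statistical rates}\label{app:rates}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{The deterministic bound.}
We show that $\Ro(\theta)\le C\varepsilon$ implies $C'\varepsilon$-accuracy. Lemma~\ref{lem:acc} provides $\lambda'$ with
\[
\Mo(\pi,\pi^\star)+\sqrt T\,\Mo(\lambda',\varpi^\star)\le C\Ro(\theta).
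\]
In \eqref{eq:PQ}, append the rows $\sqrt T\lambda'w(\theta)$ to $U$ and the rows $\sqrt T\varpi^\star w^\star$ to $U_\star$. Then $U_\star^\top U_\star=\Gamma_T^-$, which we use in place of $\Gamma^-$. All words occurring in $UBV$ have length less than $2K$. So \eqref{eq:fact} holds with $\alpha_i=C\kappa_{i,T}^-\Ro(\theta)$, and Lemma~\ref{lem:real}(ii) proves the claim. Part (i) follows from $\Ro(\theta)\le CH_T$.

\paragraph{The MLE.}
We adapt the finite cover of \citet{pham}, treating the whole sample as one observation. Let $\rho=c(nTd)^{-2}$. Given $\theta$, round the entries of $\pi$ and $A$ up to multiples of $\rho$ and renormalize. Move each center to a $\rho$-net of the ball. The resulting $\theta^\circ$ ranges over a set $\mathcal G$ with $\log|\mathcal G|\le Cd\log(nTd)$, and
\[
\log\frac{p_{\theta,T}(x_{1:T})}{p_{\theta^\circ,T}(x_{1:T})}\le\rho\sum_{t\le T}(K+R+\|x_t\|).
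\]
By Markov's inequality, the sum of the right side over the sample is at most $1$ with probability at least $1-1/(2nT)$. On this event, the rounded MLE $\hat\theta^\circ$ has likelihood ratio at least $e^{-1}$ against $\theta^\star$.

For a fixed element of $\mathcal G$, Markov's inequality for the square root of the likelihood ratio bounds the probability of such a ratio by $e^{1/2-nH_T^2}$. A union bound gives $nH_T^2\le Cd\log(nTd)$ at $\hat\theta^\circ$, with total failure probability at most $1/(nT)$. Word moments are Lipschitz in the parameter, so
\[
\Ro(\hat\theta)\le\Ro(\hat\theta^\circ)+C\sqrt T\rho\le C\varepsilon .
\]

\paragraph{The moment estimator.}
Let $m(\lambda,\theta)=(\lambda w(\theta)\one)_{|w|<2K}$. The Hermite statistics of Lemma~\ref{lem:mom}, computed on $X_{t:t+2K-1}$, have mean $m(\pi A^{t-1},\theta)$ under $\theta$. Let $\hat m_1$ be their sample average at $t=1$. Let $\hat m_2$ be their average over all trajectories and all $t\le T'=T-2K+1$. Put $\bar\pi(\theta)=\frac1{T'}\sum_{t\le T'}\pi A^{t-1}$, and let $\tilde\theta$ be a measurable minimizer over $\Theta_K(R)$ of
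\[
\Psi(\theta)=\|m(\pi,\theta)-\hat m_1\|+\sqrt T\,\|m(\bar\pi(\theta),\theta)-\hat m_2\| .
\]
The triangle inequality gives $\Ro(\tilde\theta)\le2\Psi(\theta^\star)$. Statistics on disjoint windows are conditionally independent given the chain, with bounded conditional means. Since $A^\star\ge q$, their covariances decay geometrically in the distance between the windows. As $T'\ge T/(2K)$, we obtain $\mathbb E\Psi(\theta^\star)^2\le C_d/n$. Markov's inequality proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use Le Cam's two-point argument. If $nh_T^2\le1/8$, the laws of the two samples are within $1/2$ in total variation. Under one of them, any estimator then errs by at least half the distance between the targets with probability at least $1/4$.

\paragraph{Individual centers.}
Let $v=(\Gamma_T^-)^{-1}e_j/\kappa_{j,T}^-$ and $u=(\Gamma^+)^{-1}e_j/\kappa_j^+$. Then
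\[
v^\top\Gamma_T^-v=u^\top\Gamma^+u=1,\qquad|v_i|\le\kappa_{i,T}^-,\qquad|u_i|\le\kappa_i^+,\qquad v_ju_j=\kappa_{j,T}^-\kappa_j^+ .
\]
Put $M'=M^\star+\varepsilon vu^\top$. Lemma~\ref{lem:eig} gives $M'=S\diag(\mu)S^{-1}$ with $S=\Id+O(\varepsilon\Lambda_T)$ and
\[
|\mu_j-a_j|\ge\tfrac12\varepsilon\kappa_{j,T}^-\kappa_j^+ .
\]
For small $c$, the $\mu_i$ keep their order and lie in $[-R,R]$. Rescale the columns of $S$ by the entries of $S^{-1}\one$, so that $S\one=\one$ and still $S=\Id+O(\varepsilon\Lambda_T)$. Then $\pi=\pi^\star S$ and $A=S^{-1}A^\star S$ have row sums one and entries at least $q/2$. They define $\theta\in\Theta_K(R)$, with $\varpi=\varpi^\star S$.

The initial and stationary moments of $\theta$ are those of $\theta^\star$ with $M^\star$ replaced by $M'$. For $\lambda\in\{\pi^\star,\varpi^\star\}$ and $|w|<2K$, the change is a sum of boundedly many terms
\[
\varepsilon\,(\lambda w_0^\star v)\Bigl\{\prod_{i=1}^{m-1}\varepsilon u^\top w_i^\star v\Bigr\}(u^\top w_m^\star\one),\qquad m\ge1 .
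\]
Each middle factor is $O(\varepsilon\Lambda_T)=O(1)$. Lemma~\ref{lem:short} gives $|u^\top w_m^\star\one|\le C$ and $|\lambda w_0^\star v|^2\le Cv^\top\Gamma^-(\lambda)v$. Hence
\[
\Mo_1^2+T\Mo_\infty^2\le C\varepsilon^2v^\top\Gamma_T^-v=C\varepsilon^2,
\]
and Theorem~\ref{thm:two} gives $h_T\le C\varepsilon$. Taking $\varepsilon=c/\sqrt n$ proves (i).

By \eqref{eq:chi} and Lemma~\ref{lem:short}, $\Gamma^-(\varpi^\star)\preceq C\Gamma^-(\pi^\star)$. So $\kappa_{j,T}^-\asymp\kappa_j^-$ for fixed $T$, which gives the stated sharpness of Theorem~\ref{thm:main}(ii).

\paragraph{Generic families.}
By \eqref{eq:gram} and the rank conditions, $\Gamma_T^-$ is at least $c\,\Id$ times $T$, $1+T\delta^2$ or $T\delta^2$ in cases (a), (b) and (c). Together with $\kappa^+\asymp\delta^{-\nu_+}$, this gives
\[
\Lambda_T\le C\mathcal I_T^{-1/2},\qquad\max_j\kappa_{j,T}^-\kappa_j^+\le C\delta\,\mathcal I_T^{-1/2}.
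\]
The rank conditions are open, so these bounds are uniform on a small neighborhood. Theorem~\ref{thm:upper}(iii), with $\varepsilon$ a large multiple of $n^{-1/2}$, gives the upper rates. Lemma~\ref{lem:alt}, with $\varepsilon=c(n\mathcal I_T)^{-1/2}$, gives the lower rates. \qed

\end{document}
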